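\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcounter{paragr}[section]
\renewcommand{\theparagr}{\thesection.\arabic{paragr}}
\newcommand{\pg}[1]{\par\medskip\refstepcounter{paragr}\noindent\textbf{\theparagr. #1}\ --- }
\newtheorem{theorem}{Theorem}[paragr]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}\newcommand{\RR}{\mathbb R}\newcommand{\AAA}{\mathbb A}
\newcommand{\Fq}{\mathbb F_q}\newcommand{\EE}{\mathbb E}
\newcommand{\ggo}{\mathfrak g}\newcommand{\ngo}{\mathfrak n}\newcommand{\mgo}{\mathfrak m}
\newcommand{\pgo}{\mathfrak p}\newcommand{\ago}{\mathfrak a}\newcommand{\oo}{\mathfrak o}
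\newcommand{\oc}{\mathcal O}\newcommand{\ec}{\mathcal E}\newcommand{\pc}{\mathcal P}
\newcommand{\yc}{\mathcal Y}\newcommand{\cc}{\mathcal C}\newcommand{\zc}{\mathcal Z}
\newcommand{\bg}{\langle}\newcommand{\bd}{\rangle}\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathsf e}\newcommand{\pp}{\mathsf p}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\rk}{rk}

\title{Nilpotent Hitchin bundles for reductive groups\\ and the zeta function of the curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Soit $G$ un groupe réductif déployé et $C$ une courbe sur un corps fini de grande caractéristique. La contribution d'une orbite nilpotente au comptage des $G$-fibrés de Hitchin est déterminée par la fonction zêta de $C$ si et seulement si les centralisateurs de ses éléments sont connexes. Nous la calculons dans ce cas.
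\end{abstract}
\renewcommand{\abstractname}{Abstract}
\begin{abstract}
Let $G$ be a split reductive group and $C$ a curve over a finite field of large characteristic. We prove that the contribution of a nilpotent orbit to the count of Hitchin $G$-bundles, as a function of the truncation parameter, is determined by the zeta function of $C$ if and only if the orbit has connected centralizers. In that case we give a formula for it in every degree. For $Sp(2n)$, $SO(2n+1)$ and $G_2$, the Euler products in this formula are evaluated as finite products of zeta functions.
\end{abstract}

\tableofcontents

\section{Introduction}

\pg{The problem.} Let $G$ be a split connected reductive group with Lie algebra $\ggo$. Let $C$ be a smooth, projective, geometrically connected curve of genus $g_C$ over $\Fq$, and let $D$ be a divisor on $C$. We write $Z_C$ for the zeta function, $\zeta(s)=Z_C(q^{-s})$ and $Z_C^*(t)=(1-qt)Z_C(t)$. \emph{Throughout, the characteristic $p$ exceeds a constant $p_0$ that depends only on the root datum of $G$.}

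A Hitchin bundle is a $G$-bundle $\ec$ on $C$ with a section $\theta$ of $\ad(\ec)(D)$. It has a degree $e\in\Hom(X^*(G),\ZZ)$. We say that it has type $\oo$ if $\theta$ lies generically in the geometric nilpotent orbit $\oo$. The mass of the bundles of given type and degree, that is, their number weighted by $1/|\mathrm{Aut}|$, is usually infinite. If $\ec$ is required to be $T$-semistable, the mass is finite and asymptotic to a quasi-polynomial $J^{e,T}_{D,\oo}$ in $T$. This is the contribution of $\oo$ to the Arthur--Selberg trace formula for $\ggo$; the definition is recalled in \S\ref{S:kernel}.

For $GL(n)$, Chaudouard \cite{C1} reduced the count of stable Hitchin bundles to these contributions. Chaudouard and Laumon \cite{CL} expressed $J^{e,0}_{D,\oo}$ in terms of $Z_C$ when all Jordan blocks have the same size and this size is prime to $e$. The total count for $GL(n)$ was later obtained by Schiffmann, Mozgovoy--Schiffmann, Mellit and Mozgovoy--O'Gorman \cite{Sch,MS,Me,MO}. Recently Chaudouard \cite{C4} computed the contribution of every orbit of $GL(n)$ over a number field, and he points out that his method applies to function fields. Beyond $GL(n)$, the closest results known to us are the total count for $SL(n)$ in \cite{C5} and the work of Hoffmann and Wakatsuki \cite{HW} on $Sp(4)$ over number fields, where Shintani zeta functions appear.

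We determine all the pairs $(G,\oo)$ for which the zeta function of the curve suffices, and we compute their contributions.

\pg{The results.} Let $X\in\oo$ and let $G_X$ be its centralizer.

\begin{theorem}[cf.\ Theorems \ref{thm:main} and \ref{thm:converse}]\label{thm:A}
The following are equivalent.
\begin{enumerate}
\item The group $G_X$ is connected.
\item For all $e$ and $T$, the number $J^{e,T}_{D,\oo}$ depends on $(C,D)$ only through $q$, $Z_C$ and $\deg D$.
\end{enumerate}
If $G_X$ is disconnected, then 2 fails, in every characteristic $p>p_0$, for two isogenous elliptic curves with $D=0$ and $e=0$.
\end{theorem}

Suppose that $G_X$ is connected. Then $\oo$ is induced from a rigid orbit $\oo_L$ of a Levi subgroup $L$, and this pair is unique up to conjugacy. Put $W=N_G(L,\oo_L)/L$. For a Levi subgroup $M$, let $\pc(M)$ be the set of parabolic subgroups with Levi factor $M$, and put
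$$\ago_M=\Hom(X^*(M),\ZZ),\qquad \hat Z_M=\Hom(\ago_M,\CC^\times).$$
Each $w\in W$ determines a Levi subgroup $M_w\supset L$ and a finite subgroup $Z_w\subset\hat Z_{M_w}$. To $Q\in\pc(M_w)$ we attach two functions on $\hat Z_{M_w}$. The first, $\vartheta_Q^{e,T}$, is the rational generating function of the lattice points of a cone (\S\ref{S:count}). The second, $\Phi_Q$, is a regularized finite sum of Euler products over $C$, whose local factors depend only on $q$ and the degree of the place (\S\ref{S:euler}).

\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:B}
If $G_X$ is connected, then for all $D$, $e$ and $T$,
\begin{equation}\label{eq:main}
J^{e,T}_{D,\oo}=\frac{\mathsf V}{|W|}\sum_{w\in W}\ \lim_{t\to1}\ \frac1{|Z_w|}\sum_{z\in Z_w}\ \sum_{Q\in\pc(M_w)}\Phi_Q(tz)\,\vartheta^{e,T}_Q(tz),
\end{equation}
where $t\in\hat Z_{M_w}$ and
\begin{equation}\label{eq:V}
\mathsf V=q^{\deg(D)\dim(\oo)/2+(g_C-1)\dim G_X}\,Z_C^*(q^{-1})^{\rk X^*(G_X)}.
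\end{equation}
\end{theorem}

For the orbits of \cite{CL}, this removes the coprimality condition (\S\ref{S:first}). The Euler products can also be evaluated outside type $A$.

\begin{theorem}[cf.\ \S\ref{S:first} and Theorem \ref{thm:classical}]\label{thm:C}
Let $G$ be $Sp(2n)$, $SO(2n+1)$ or $G_2$, and let $\oo$ be any orbit with connected centralizers. Then $\Phi_Q$ is an explicit Laurent polynomial times an explicit finite product of functions $Z_C(q^{-j}t^\beta)^{\pm1}$.
\end{theorem}

For example, the orbit of $Sp(6)$ with two Jordan blocks of size $3$ contributes, at $T=0$,
$$q^{7\deg D+7(g_C-1)}\big(\Phi(1)-\Phi'(1)\big),\qquad \Phi(t)=t^{-2\deg D}(1-t)\,\zeta(2)\,Z_C(q^{-1}t)Z_C(q^{-2}t).$$
Four of the five orbits of $G_2$ have a formula of this kind. The fifth has none, even at $T=0$ (Corollary \ref{cor:zero}).

\pg{Methods and limits.} The idea of truncating only along the parabolic subgroups from which a nilpotent element is induced is due to Hoffmann \cite{Ho}. Chaudouard developed it over number fields, together with the associated orthogonal families for $GL(n)$ \cite{C2,C3}. We compute the distribution of these families for any $G$. The key point is that the poles of its generating series correspond exactly to the edges of a chamber of $W$. We deduce this from results of Namikawa and Losev \cite{Na,Lo}. The contribution then becomes an average number of $W$-orbits of lattice points in a polytope.

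Three questions are left open. We do not make $p_0$ explicit. Outside the cases of Section \ref{sec:explicit}, we do not prove that the Euler products are \emph{finite} products of zeta functions. Finally, the negative half of Theorem \ref{thm:A} concerns the whole quasi-polynomial; for its value at $T=0$ we have only Corollary \ref{cor:zero}.

\pg{Organization of the article.} Section \ref{sec:combi} counts orbits of lattice points, and Section \ref{sec:ind} contains the geometry of induction. The generating series is computed in Section \ref{sec:series}. Section \ref{sec:asymp} compares the truncations, uniformly in $q$. Theorems \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:main} and \ref{sec:explicit}. Section \ref{sec:disc} completes the proof of Theorem \ref{thm:A}.

\section{Combinatorics of orthogonal families}\label{sec:combi}

\pg{Notation.} We follow Arthur \cite{A78,A81}, and exclude the trivial case where $G$ is a torus. Fix a split maximal torus $T_0$ and a Borel subgroup $B\supset T_0$. For a parabolic subgroup $P=M_PN_P\supset T_0$ put $\ago_P=\ago_{M_P}$ and $a_P=\ago_P\otimes\RR$. The projection of $H$ to $a_P$ is $H_P$. We use the sets $\Delta_P^Q$, $\hat\Delta_P^Q$ of simple roots and weights, the characteristic functions $\tau_P^Q$, $\hat\tau_P^Q$ of the open cones they define, and the chambers $a_P^+$. An index $B$ or an exponent $G$ may be omitted.

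The parameter $T$ lies in $X_*(T_0)$. If $P$ contains $sBs^{-1}$, with $s$ in the Weyl group, then $T_P$ denotes the projection of $sT$ to $a_P$. Put $d(T)=\min_{\alpha\in\Delta}\bg\alpha,T\bd$. We write $T\to\infty$ if $d(T)\to\infty$ while $\bg\alpha,T\bd\le2d(T)$ for all $\alpha\in\Delta$.

A function on a lattice is a quasi-polynomial if it is polynomial on the cosets of a sublattice of finite index. A quasi-polynomial which tends to $0$ as $T\to\infty$ is zero.

\pg{Invariant families.} Let $L\supset T_0$ be a Levi subgroup, and let $W\subset N_G(L)/L$ be a subgroup which acts on $a_L$ as a reflection group. Since $W$ acts freely on $\pc(L)$, its mirrors are root hyperplanes. The fixed space of $w\in W$ is therefore $a_{M_w}$ for a Levi subgroup $M_w\supset L$.

Let $\yc$ be the lattice of families $Y=(Y_P)_{P\in\pc(L)}$ of elements of $\ago_L$ such that:
\begin{itemize}
\item for each parabolic subgroup $Q\supset L$, the projection $Y_Q\in\ago_Q$ of $Y_P$ is independent of $P\subset Q$;
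\item $Y_{wP}=wY_P$ for $w\in W$.
\end{itemize}
Fix a norm on $\yc$ and a closed chamber $\cc\subset a_L$ of $W$. An element $\mu\in\ago_L$ defines $\underline\mu\in\yc$ by $\underline\mu_P=w\mu$ for $a_P^+\subset w\cc$. We call $Y$ \emph{$(e,T)$-admissible} if $Y_G=e$ and $\bg\varpi,Y_P-T_P\bd\le0$ for all $P\in\pc(L)$ and $\varpi\in\hat\Delta_P$.

\pg{Counting orbits of lattice points.}\label{S:count} Let $\Lambda\subset\ago_L$ be a $W$-stable subgroup of finite index. Let $Z_w\subset\hat Z_{M_w}$ be the finite group of characters of $\ago_{M_w}$ which are trivial on $\Lambda\cap a_{M_w}$. For $Q\in\pc(M)$, let $\vartheta_Q^{e,T}$ be the rational function on $\hat Z_M$ given by
$$\vartheta_Q^{e,T}(t)=\sum_Ht^{-H},$$
the sum being over the $H\in\ago_M$ with $H_G=e$ and $\bg\varpi,H-T_Q\bd\le0$ for all $\varpi\in\hat\Delta_Q$. Put
$$n_w(Y,T;t)=\frac1{|Z_w|}\sum_{z\in Z_w}\sum_{Q\in\pc(M_w)}(tz)^{Y_Q}\,\vartheta_Q^{e,T}(tz).$$
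Let $n(Y,T)$ be the number of $\mu\in\Lambda\cap\cc$ such that $Y+\underline\mu$ is $(e,T)$-admissible.

\begin{lemma}\label{lem:count}
The functions $n_w$ are holomorphic at $t=1$, and $\tilde n(Y,T)=|W|^{-1}\sum_wn_w(Y,T;1)$ is a quasi-polynomial in $(Y,T)$. The function $n$ has polynomial growth. There is $\eps>0$ such that $n(Y,T)=\tilde n(Y,T)$ whenever $\|Y\|<\eps d(T)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of $H\in a_L$ such that $H_G=e-Y_G$ and $\bg\varpi,H\bd\le\bg\varpi,T_P-Y_P\bd$ for all $P$ and $\varpi\in\hat\Delta_P$. It is a $W$-stable polytope of diameter $O(\|Y\|+\|T\|)$. For $\mu\in\cc$ and $\varpi\in\hat\Delta_P$ we have $\bg\varpi,\underline\mu_P\bd=\max_w\bg\varpi,w\mu\bd$. So $Y+\underline\mu$ is admissible exactly when $\mu\in\Pi$. Thus $n(Y,T)$ is the number of $W$-orbits in $\Lambda\cap\Pi$, and Burnside's lemma gives
$$n(Y,T)=\frac1{|W|}\sum_w|\Lambda\cap a_{M_w}\cap\Pi|.$$

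Suppose $\|Y\|<\eps d(T)$ with $\eps$ small. Then $(T_P-Y_P)$ is a strictly positive orthogonal family, and $\Pi$ is its convex hull translated along $a_G$. Averaging over the powers of $w$ shows that $a_{M_w}\cap\Pi$ is the projection of $\Pi$ to $a_{M_w}$. Its vertices are therefore indexed by $Q\in\pc(M_w)$, with tangent cones $\bg\varpi,H+Y_Q-T_Q\bd\le0$ for $\varpi\in\hat\Delta_Q$. By Brion's theorem \cite{Br}, the generating function of the lattice points of a rational polytope is the sum of those of its tangent cones at the vertices. The sum over $z$ detects the sublattice, so
$$n_w(Y,T;t)=\sum_{\mu\in\Lambda\cap a_{M_w}\cap\Pi}t^{-\mu}.$$
This proves holomorphy and $n=\tilde n$ in this range.

If $T'$ lies in a suitable sublattice of finite index, then $\vartheta_Q^{e,T+T'}(t)=t^{-(T'_Q-T'_G)}\vartheta_Q^{e,T}(t)$. Hence, after multiplication by a fixed product of linear forms in $\log t$, the function $n_w$ is holomorphic at $t=1$, and its Taylor coefficients are quasi-polynomials in $(Y,T)$. Divisibility by that product is a set of linear conditions on these coefficients. They hold on the open cone $\|Y\|<\eps d(T)$, hence everywhere.
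\end{proof}

\section{Lusztig--Spaltenstein induction}\label{sec:ind}

\pg{Adapted parabolic subgroups.}\label{S:adapted} We work in characteristic $0$. The varieties and morphisms used below are finite in number and defined over $\QQ$. We choose $p_0$ so that, for $G$ and its Levi subgroups, they have good reduction at $p>p_0$. We also require that nilpotent orbits, their centralizers, their Dynkin gradings and induction be as in characteristic $0$, and that $p$ divide the order of no component group of a centralizer.

For $P=MN$ and $X\in\pgo$ nilpotent, let $I_P^G(X)$ be the orbit which meets $X+\ngo$ in a dense open set. We say that $P$ is \emph{adapted} to $X$ if $X\in I_P^G(X)$. Let $X_M$ be the image of $X$ in $\mgo$, and $\oo_M$ its orbit. By \cite{LS}, the induced orbit $\oo$ depends only on $(M,\oo_M)$, induction is transitive, and $\oo\cap(\oo_M+\ngo)$ is a single $P$-orbit. If $P$ is adapted to $X$, then $G_X^0\subset P$ and $\dim G_X=\dim M_{X_M}$.

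\emph{In the rest of this section and in Section \ref{sec:series}, $G_X$ is connected.} Then an adapted $P$ contains $G_X$, so the induction is birational. The group $M_{X_M}N$ has an open orbit in $X_M+\ngo$ with stabilizer $G_X$, so $M_{X_M}$ is connected too. The results of Losev \cite[\S\S2.3, 4.3, 4.4]{Lo} on birational induction, which rest on \cite{Na}, therefore take the following form.

\begin{theorem}[Losev, Namikawa]\label{thm:LN}
\begin{enumerate}
\item Up to conjugacy there is a unique pair $(L,\oo_L)$ which induces $\oo$ and in which $\oo_L$ is rigid, that is, not properly induced.
\item For $P\in\pc(L)$, the variety $\mathcal T_P=G\times^P(\mathrm{Spec}\,\CC[\oo_L]\times\ngo_P)$ has terminal singularities. It is projective, birational and crepant over the normalization of $\overline\oo$.
\item The group $W=N_G(L,\oo_L)/L$ acts on $a_L$ as a reflection group, and $\dim a_L^W=\rk X^*(G_X)$.
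\end{enumerate}
\end{theorem}

In 3, $W$ is Namikawa's Weyl group. Its fixed space in $a_L^G$ has the dimension of $H^2(\oo,\CC)$, which is $\rk X^*(G_X)-\rk X^*(G)$.

\pg{Characters of the centralizer.} Choose $X\in\oo(\QQ)$ distinguished in a standard Levi subgroup. The connected centre $A$ of that subgroup is a split maximal torus of $G_X$. Let $G_X^1$ be the intersection of the kernels of the characters of $G_X$. It is connected. Put
$$S=G_X/G_X^1,\qquad\Lambda_0=X_*(S),\qquad r=\dim a_L-\dim a_L^W.$$

For $P\in\pc(L)$ choose $g_P\in G(\QQ)$ with $g_PXg_P^{-1}\in\oo_L+\ngo_P$. The coset $Pg_P$ is unique. By Theorem \ref{thm:LN}.1 and transitivity, the parabolic subgroups adapted to $X$ are exactly the $g_P^{-1}Qg_P$ with $P\subset Q$. Conjugation by $g_P$ gives a restriction map $\iota_P:X^*(L)\to X^*(G_X)$.

\begin{lemma}\label{lem:iota}
The map $\iota_P$ is independent of $P$.
\end{lemma}

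\begin{proof}
If $P\subset Q=MN$, then $\iota_P$ factors through the analogous map for $M$. By considering adjacent parabolic subgroups, we reduce to comparing $P$ with its opposite $\bar P$. Let $\sigma$ be a Chevalley involution inverting $T_0$. It preserves every nilpotent orbit of every Levi subgroup containing $T_0$, and it carries $(P,\oo_L,\chi)$ to $(\bar P,\oo_L,-\chi)$. Composing $\sigma$ with conjugation by an element of the centralizer of $A$, we obtain an automorphism which fixes $X$ and inverts $A$. It acts by $-1$ on $X^*(G_X)$. Hence $\iota_{\bar P}(-\chi)=-\iota_P(\chi)$.
\end{proof}

Fix $X_L\in\oo_L$ and $P\in\pc(L)$. The connected group $L_{X_L}N_P$ has an open orbit in the affine space $X_L+\ngo_P$, with stabilizer conjugate to $G_X$. Let $f_i$ be the irreducible equations of the hypersurfaces in its complement. They are semi-invariants, say with characters $\chi_i$. The open orbit has trivial Picard group, so we have an exact sequence
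\begin{equation}\label{eq:exact}
0\to\bigoplus_i\ZZ\chi_i\to X^*(L_{X_L})\to X^*(G_X)\to0.
\end{equation}
By Theorem \ref{thm:LN}.3 applied to $L$, the group $\Lambda_1=\Hom(X^*(L_{X_L}),\ZZ)$ has finite index in $\ago_L$. It is $W$-stable. By the same assertion for $G$, there are exactly $r$ hypersurfaces. Dualizing \eqref{eq:exact} embeds $\Lambda_0$ in $\Lambda_1$. By Lemma \ref{lem:iota}, this embedding is independent of $P$ and its image is fixed by $W$. We regard $\Lambda_0$ as a group of constant families in $\yc$.

\pg{The family of a local point.}\label{S:local} Let $K=k((\varpi))$ and $\oc=k[[\varpi]]$, where $k$ is $\CC$ or a finite field of characteristic $p>p_0$. The variety $\tilde\oo=G_X^1\backslash G$ is an $S$-torsor over $\oo$, by $g\mapsto g^{-1}Xg$. Let $P^1$ be the intersection of the kernels of the characters of $P$. Multiplication by $g_P$ maps $\tilde\oo$ to $P^1\backslash G$. The image of $x\in\tilde\oo(K)$ lies in $a\,G(\oc)$ for some $a\in(P/P^1)(K)$, and we define
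$$\bg\chi,Y_P(x)\bd=-\ord\chi(a)\qquad(\chi\in X^*(L)).$$
Then $Y(x)\in\yc$. By Lemma \ref{lem:iota}, an element of $S(K)$ translates $Y(x)$ by its image in $S(K)/S(\oc)\simeq\Lambda_0$. We obtain a $G(\oc)$-invariant map $\bar Y:\oo(K)\to\yc/\Lambda_0$, which vanishes on $\oo(\oc)$.

A split maximal torus of the stabilizer of the line through $X$ meets $G_X$ in a torus, because $G_X$ is connected. So there is a cocharacter $h$ with $h(s)Xh(s)^{-1}=sX$. It normalizes each of the finitely many adapted parabolic subgroups, hence lies in them. The images of the $g_Phg_P^{-1}$ in $\ago_L$ form a family $\eta\in\yc$, and
\begin{equation}\label{eq:scale}
\bar Y(sx)=\bar Y(x)+\ord(s)\,\eta\qquad(s\in K^\times).
\end{equation}

\pg{Crepant divisors.} Choose a projective resolution $\mathcal R\to\overline\oo$ over $\QQ$ which is an isomorphism over $\oo$ and dominates all the $\mathcal T_P$. We may assume that $\mathcal R-\oo$ is a divisor with simple normal crossings, with components $E_j$. Let $\nu_j-1\ge0$ be the order along $E_j$ of the invariant volume form of $\oo$.

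Extend the $S$-torsor $\tilde\oo$ to $\mathcal R$. Over $\oo$, its push-out to $P/P^1$ is identified with the pull-back of $P^1\backslash G\to P\backslash G$. Both torsors extend to $\mathcal R$. The divisors of these identifications give classes $\Omega_j\in\yc/\Lambda_0$ such that
\begin{equation}\label{eq:ord}
\bar Y(x)=\sum_j\ord_{E_j}(x)\,\Omega_j\qquad(x\in\oo(K)\cap\ggo(\oc)).
\end{equation}

\begin{proposition}\label{prop:crepant}
There are exactly $r$ components with $\nu_j=1$, say $E_1,\dots,E_r$, and they are geometrically irreducible. For $i\le r$, the class $\Omega_i$ is represented by $\underline{\omega_i}$ with $\omega_i\in\Lambda_1$, and
$$\Lambda_1\cap\cc=\Lambda_0\oplus\NN\omega_1\oplus\dots\oplus\NN\omega_r.$$
\end{proposition}

\begin{proof}
Since $\mathcal T_P$ is terminal and crepant, the components with $\nu_j=1$ are the divisors of $\mathcal T_P-\oo$. The boundary of $\oo_L$ has codimension at least $2$, so these divisors correspond to the $r$ hypersurfaces $f_i=0$. Each $f_i$ is determined up to a scalar by its character, so the divisors are defined over $\QQ$. This holds for every $P$, and we number the $f_i$ according to the $E_i$.

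We compute $\Omega_j$ on an arc $x$ in $X_L+\ngo_P$, over $\CC[[\varpi]]$, transversal to $f_j=0$ at a general point. Write $x=u^{-1}g_PXg_P^{-1}u$ with $u\in(L_{X_L}N_P)(K)$, for a suitable choice of $g_P$. This gives a representative $Y$ of $\Omega_j$ with
\begin{equation}\label{eq:dual}
Y_P\in\Lambda_1,\qquad\bg\chi_i,Y_P\bd=\ord f_i(x)=\delta_{ij}.
\end{equation}

Let $P'$ be adjacent to $P$, and let $Q=MN$ be the subgroup they generate. By construction, $Y_P-Y_{P'}$ can be computed in $M$, on the projection $x_M$ of $x$ to $X_L+\ngo_P\cap\mgo$. The group $W$ of $M$ has order $2$ or $1$, according as the common wall $a_M$ is a mirror or not. By \eqref{eq:exact} for $M$, the complement of the open orbit in $X_L+\ngo_P\cap\mgo$ contains one hypersurface in the first case, and none in the second.

If the wall is not a mirror, a general point of $f_j=0$ thus projects into the open orbit. Then $x_M\in\oo_M(\oc)$, and $Y_P=Y_{P'}$. It follows that $Y$ is constant on each chamber of $W$, so $Y=\underline{\omega_j}$. By \eqref{eq:exact} and \eqref{eq:dual}, the $\omega_j$ form a basis of $\Lambda_1/\Lambda_0$. The dual basis $(\chi_i)$ is the same for all $P$ with $a_P^+\subset\cc$.

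Finally, take a wall $a_M$ of $\cc$ and a chamber $a_P^+\subset\cc$ adjacent to it. The hypersurface for $M$ pulls back to one of the $f_i=0$. The character $\chi_i$ vanishes on $a_M$. On the centre of $L$ it is a sum of roots of $\ngo_P\cap\mgo$, so it is positive on $a_P^+$. Since $\cc$ has $r$ walls, it is defined by $\chi_1,\dots,\chi_r\ge0$.
\end{proof}

\section{A generating series}\label{sec:series}

\pg{Galois cohomology and measures.}\label{S:galois} Let $F$ be the function field of $C$ and $\AAA$ its ring of adeles. The Haar measure on $G(\AAA)$ gives volume $1$ to the integral points.

Write $G_X^1=R\ltimes U$, with $R$ split semisimple and $U$ split unipotent, and put $\pi=\pi_1(R)$. We use three known facts.
\begin{itemize}
\item For each place $v$ we have $H^1(F_v,R)=\pi$. The set $H^1(F,R)$ maps bijectively onto the families in $\bigoplus_v\pi$ with sum zero. This follows from \cite{Ha75,Th} and the description of the Brauer group of $F$.
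\item The split group $G$ satisfies the Hasse principle \cite{Ha75,Th}. In particular, $G$-bundles on $C$ are generically trivial.
\item Every inner form of $R$ over $F$ has Tamagawa number $|\pi|$; see \cite{GL} and \cite[Theorem 6.1]{BD}.
\end{itemize}
The factor $U$ changes neither $H^1$ nor the Tamagawa numbers.

Let $K=k((\varpi))$ with $k$ finite. The torsor $G\to\tilde\oo$ gives a map $\inv:\tilde\oo(K)\to\pi$, whose non-empty fibres are the $G(K)$-orbits. Conjugation by $A$ and by $h$ acts trivially on $\pi$, and $A(K)$ surjects onto $S(K)$. So $\inv$ descends to $\oo(K)$ and is invariant under scaling. Its values lie in the kernel of $\pi\to\pi_1(G)$. Let $m$ be the exponent of this kernel. \emph{The lattice used in \S\ref{S:count} and in \eqref{eq:main} is}
$$\Lambda=\Lambda_0+m\Lambda_1.$$
Let $dx$ be the measure on $\oo(K)$ defined by an invariant volume form, normalized so that $\oo(\oc)$ has volume $|k|^{\dim G_X^1}/|G_X^1(k)|$.

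\pg{Euler products.}\label{S:euler} Choose a set-theoretic section of $\yc\to\yc/\Lambda_0$ with at most linear growth, sending $0$ to $0$ and $\Omega_i$ to $\underline{\omega_i}$ for $i\le r$. There is no choice when $S=1$. For $x\in\oo(K)$, let $Y(x)$ be the resulting lift of $\bar Y(x)$.

We use formal series $f=\sum f(Y)[Y]$ on $\yc$, with $[Y][Y']=[Y+Y']$. For $\kappa\in\Hom(\pi,\CC^\times)$ put
$$\phi_v^\kappa=\int_{\oo(F_v)\cap\ggo(\oc_v)}\kappa(\inv x)\,[\deg(v)Y(x)]\,dx,\qquad \zc_C=\sum_\kappa\prod_v\phi_v^\kappa,$$
\begin{equation}\label{eq:Phi}
\Phi=[-\deg(D)\eta]\cdot\prod_{i=1}^r\big(1-[m\underline{\omega_i}]\big)\cdot\zc_C,\qquad\Phi_Q(t)=\sum_Y\Phi(Y)\,t^{Y_Q}.
\end{equation}
The factor $\phi_v^\kappa$ depends only on $q$ and $\deg v$. \emph{Hence $\Phi$ depends only on $q$, $Z_C$ and $\deg D$.}

Let $\ell$ be a linear form on $\yc$ which vanishes on $\Lambda_0$ and equals $1$ on each $\underline{\omega_i}$.

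\begin{proposition}\label{prop:euler}
For small $\eps>0$, the products defining $\zc_C$ converge absolutely for the norm $\sum|f(Y)|q^{-\eps\ell(Y)}$. Moreover
\begin{equation}\label{eq:decay}
\sum_Y|\Phi(Y)|\,q^{\eps\|Y\|}<\infty.
\end{equation}
\end{proposition}

\begin{proof}
We integrate on $\mathcal R$, as in Denef's formula \cite{De}. Put $q_v=q^{\deg v}$. The arcs with $\ord_{E_j}=k_j$ for all $j$ have measure $O(q_v^{-\sum k_j\nu_j})$. By \eqref{eq:ord}, they satisfy $\|Y(x)\|=O(\sum k_j)$. In the norm \eqref{eq:decay}, those with $\sum k_j\nu_j\ge2$ therefore contribute $O(q_v^{-3/2})$ if $\eps$ is small. The set $\oo(\oc_v)$ contributes $1+O(q_v^{-2})$.

There remain the arcs which meet only one $E_i$, with $i\le r$, and do so transversally. They have measure $q_v^{-1}(1+O(q_v^{-1/2}))$. The function $\kappa\circ\inv$ is the evaluation of a Brauer class on $\tilde\oo$, of order prime to $p$. Pull it back by a section of the $S$-torsor near the generic point of $E_i$. Its residue is a cyclic étale cover of a dense open subset of $E_i$. The value of the class on a transversal arc is the Frobenius element of the special point in this cover. By the Lang--Weil estimates, the mean value is $\eps_i^{\deg v}+O(q_v^{-1/2})$. Here $\eps_i=0$ if the cover is geometrically non-trivial. Otherwise $\eps_i^m=1$, because $(\kappa\circ\inv)^m=1$. Thus, in the norm \eqref{eq:decay},
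$$\phi_v^\kappa=1+q_v^{-1}\sum_{i=1}^r\big(\eps_i[\underline{\omega_i}]\big)^{\deg v}+O(q_v^{-5/4}).$$
This gives the first assertion, after decreasing $\eps$. It also shows that $\prod_v\phi_v^\kappa$ is $\prod_iZ_C(\eps_iq^{-1}[\underline{\omega_i}])$ times a product which converges in the norm \eqref{eq:decay}. Finally, $(1-x^m)Z_C(\eps_iq^{-1}x)$ is holomorphic for $|x|<q$.
\end{proof}

\pg{A mass formula.} A Hitchin bundle of type $\oo$ is given by $g\in G(\AAA)$ and $x\in\oo(F)$ such that the poles of $g^{-1}xg$ are bounded by $D$. Lift $x$ to $\tilde x\in\tilde\oo(F)$ and put
$$Y(\ec,\theta)=\sum_v\deg(v)\,Y(\tilde xg_v)\in\yc.$$
By the product formula this is independent of the lift. The vectors $Y_Q(\ec,\theta)$ are the degrees of the parabolic reductions of $\ec$ which are generically adapted to $\theta$.

\begin{proposition}\label{prop:mass}
The Hitchin bundles of type $\oo$ with $Y(\ec,\theta)=Y$ have mass
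$$\mathsf V\sum_{\mu\in\Lambda_0}\zc_C\big(Y+\deg(D)\eta-\mu\big).$$
\end{proposition}

\begin{proof}
We use the mean value argument of Weil and Ono; compare \cite{BR}. Let $f\ge0$ be a measurable function on $\tilde\oo(\AAA)$ with finite integral. The $G(F)$-orbits in $\tilde\oo(F)$ are indexed by the kernel of $H^1(F,R)\to H^1(F,G)$. By \S\ref{S:galois}, they correspond bijectively to the $G(\AAA)$-orbits in $\tilde\oo(\AAA)$ on which $\sum_v\inv_v=0$. Each stabilizer has Tamagawa number $|\pi|$. Unfolding and Fourier inversion on $\pi$ give
$$\int_{G(F)\backslash G(\AAA)}\sum_{x\in\tilde\oo(F)}f(xg)\,dg=q^{(g_C-1)\dim G_X^1}\sum_\kappa\int_{\tilde\oo(\AAA)}\kappa\Big(\sum_v\inv x_v\Big)f(x)\,dx.$$
On the right we use the measures of \S\ref{S:galois} on $\oo(F_v)$, and give volume $1$ to $S(\oc_v)$.

Apply this to a fundamental domain for $S(F)$ in the set of adelic points with poles bounded by $D$ and with total family $Y$. Now integrate along the fibres of $\tilde\oo\to\oo$. Each fibre of $S(F)\backslash S(\AAA)\to\Lambda_0$ has volume $(q^{g_C-1}Z_C^*(q^{-1}))^{\dim S}$. What remains is an integral over $\oo(\AAA)$, with the condition $\sum_v\deg(v)\bar Y(x_v)\equiv Y$ modulo $\Lambda_0$. For $D=0$ it gives the stated sum, which converges by Proposition \ref{prop:euler}. Scaling by an idele reduces the general case to $D=0$. It multiplies the measure by $q^{\deg(D)\dim(\oo)/2}$ and translates the family according to \eqref{eq:scale}.
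\end{proof}

\section{Uniform asymptotics of truncated integrals}\label{sec:asymp}

\pg{Statement.}\label{S:kernel} Here $\oo$ is arbitrary. An element $g\in P(F)\backslash G(\AAA)$ defines a $P$-bundle $\ec$, of degree $H_P(g)\in\ago_P$. Let $G(\AAA)^e$ be the set where $H_G=e$. (In \cite{CL} the sign of $e$ is the opposite one.) If $V$ is a representation of $P$, let $V_\ec$ be the associated vector bundle \emph{twisted by $D$}.

Let $\mathbf 1_D$ be the characteristic function of the elements of $\ggo(\AAA)$ with poles bounded by $D$. Give $\ngo_P(F)\backslash\ngo_P(\AAA)$ volume $1$. For $P$ standard put
$$K^P(g)=\sum_{X}\int_{\ngo_P(\AAA)}\mathbf 1_D(g^{-1}(X+U)g)\,dU,$$
where $X\in\mgo_P(F)$ is nilpotent with $I_P^G(X)=\oo$. Thus $K^P(g)$ is $q^{\chi(\ngo_{P,\ec})}$ times the number of nilpotent sections of $\mgo_{P,\ec}$ which induce $\oo$. Define
$$J^{e,T}_{D,\oo}=\int_{G(F)\backslash G(\AAA)^e}\ \sum_{P\supset B}(-1)^{\dim a_P^G}\sum_{\delta\in P(F)\backslash G(F)}\hat\tau_P(H_P(\delta g)-T)\,K^P(\delta g)\,dg.$$

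A $G$-bundle is $T$-semistable if the degree $H$ of every reduction to a standard maximal parabolic subgroup $Q$ satisfies $\hat\tau_Q(H-T)=0$. Let $N^{e,T}_{D,\oo}$ be the mass of the Hitchin bundles of type $\oo$ and degree $e$ with $\ec$ $T$-semistable. Let $\tilde N^{e,T}_{D,\oo}$ be the larger mass obtained by testing only the reductions generically adapted to $\theta$.

\begin{theorem}\label{thm:approx}
The integral $J^{e,T}_{D,\oo}$ converges absolutely and is a quasi-polynomial in $T$. There is a constant $c$, depending only on $G$, $g_C$ and $\deg D$, such that
$$|J^{e,T}_{D,\oo}-N^{e,T}_{D,\oo}|+|\tilde N^{e,T}_{D,\oo}-N^{e,T}_{D,\oo}|\le q^{c-d(T)/2}$$
whenever $d(T)\ge c$ and $\bg\alpha,T\bd\le2d(T)$ for all $\alpha\in\Delta$.
\end{theorem}

For $GL(n)$, the comparison of $J$ and $N$ is in \cite{CL}; for number fields see \cite{C3,FL}. We shall need the independence of $c$ from $q$. Below, $c$ denotes various constants of the same kind.

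\pg{Reduction theory.} Let $F^P(g,T)$ be the characteristic function of $T$-semistability of the $M_P$-bundle defined by $g$. For dominant $T$, the canonical reduction gives
\begin{equation}\label{eq:HN}
\sum_{P\supset B}\ \sum_{\delta\in P(F)\backslash G(F)}F^P(\delta g,T)\,\tau_P(H_P(\delta g)-T)=1;
\end{equation}
see \cite{Be} and \cite[Proposition 10.3.12]{CL2}. Every $M_P$-bundle has a Borel reduction whose degree $H$ satisfies $\bg\alpha,H\bd\ge-2g_C$ for $\alpha\in\Delta^P$ \cite{Ha69}.

For standard $P_1\subsetneq P_2$, let $\sigma_1^2$ be Arthur's characteristic function on $a_{P_1}$ \cite[\S6]{A78}. On its support, the roots of $\Delta_{P_1}^{P_2}$ are positive and $\|H-H_G\|\le c\max_{\alpha\in\Delta_{P_1}^{P_2}}\bg\alpha,H\bd$. If $P_2=G$, then $\sigma_1^2=\tau_{P_1}$. Let $\mathcal H$ be the set of $H\in\ago_B$ such that $H_G=e$, $\sigma_1^2(H-T)=1$, and
$$\bg\alpha,H\bd\ge-2g_C\quad(\alpha\in\Delta^{P_1}),\qquad\bg\varpi,H-T\bd\le0\quad(\varpi\in\hat\Delta^{P_1}).$$
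Let $s(H)$ be the maximum of $\bg\alpha,H\bd$ over $\alpha\in\Delta^{P_2}-\Delta^{P_1}$. Distinct simple roots form non-acute angles, so for these $\alpha$ we have
$$\bg\alpha,H-T\bd\ge\bg\alpha,(H-T)_{P_1}\bd>0.$$
For $T$ as in the theorem it follows that $s(H)\ge d(T)$ and $\|H-H_G\|\le c\,s(H)$. Hence
\begin{equation}\label{eq:sumH}
\sum_{H\in\mathcal H}q^{-s(H)}\le q^{c-d(T)/2}.
\end{equation}

\begin{lemma}\label{lem:generic}
Let $\ec$ be a $B$-bundle of degree $H\in\mathcal H$, and let $\alpha\in\Delta^{P_2}-\Delta^{P_1}$ satisfy $\bg\alpha,H\bd=s(H)$.
\begin{enumerate}
\item Every section of $\mgo_{2,\ec}$ lies in $\pgo_1\cap\mgo_2$. For $P_1\subset P\subset P_2$, the number $K^P(\ec)$ is $q^{\chi(\ngo_{2,\ec})}$ times the number of nilpotent sections $\theta$ of $\mgo_{2,\ec}$ with $I_P^G(\theta)=\oo$.
\item Let $P_1\subset P\subset P'\subset P_2$ with $\Delta^{P'}-\Delta^P=\{\alpha\}$. Let $b$ be the number of nilpotent sections $\theta$ of $\mgo_{2,\ec}$ such that $P\cap M_{P'}$ is not adapted to the image of $\theta$ in $\mgo_{P'}$. Then
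$$q^{\chi(\ngo_{2,\ec})}\,b\le q^{c+\bg2\rho_B,H\bd-s(H)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
All the bundles are filtered by line bundles of degrees $\bg\beta,H\bd+\deg D$, where $\beta$ runs through the weights. For $\beta$ in $\ngo_1\cap\mgo_2$ we have $\bg\beta,H\bd\ge d(T)-c$. These line bundles have no $H^1$, and those attached to $-\beta$ have no $H^0$. This proves 1. The same filtration gives
$$\chi(\ngo_{2,\ec})+h^0(\mgo_{2,\ec})\le c+\bg2\rho_B,H\bd.$$

For 2, fix the image of $\theta$ in $\mgo_P$. Its image in $\mgo_{P'}$ is then uniformly distributed on a coset of $H^0((\ngo_P\cap\mgo_{P'})_\ec)$. Use coordinates over $F$ compatible with the filtration. Every root concerned involves $\alpha$. So each coordinate, given the preceding ones, is uniform on a set of at least $q^{s(H)-c}$ elements. The non-adapted points are those where the rank of $\ad$ drops. They lie on a hypersurface of degree at most $\dim G$, defined by a minor. By the Schwartz--Zippel argument, their proportion is at most $q^{c-s(H)}$.
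\end{proof}

\pg{Proof of Theorem \ref{thm:approx}.} By \eqref{eq:HN} and Arthur's formal manipulation \cite[\S7]{A78}, the difference between the integrands of $J$ and $N$ is
$$\sum_{P_1\subsetneq P_2}\ \sum_{\delta\in P_1(F)\backslash G(F)}F^{P_1}(\delta g,T)\,\sigma_1^2(H_{P_1}(\delta g)-T)\sum_{P_1\subset P\subset P_2}(-1)^{\dim a_P^G}K^P(\delta g).$$
Each $P_1$-bundle that occurs has a $B$-reduction of degree $H\in\mathcal H$. The $B$-bundles of degree $H$ have mass at most $q^{c-\bg2\rho_B,H\bd}$. Group the terms of the inner sum in pairs $(P,P')$ as in Lemma \ref{lem:generic}. By transitivity, $I_P^G(\theta)=I_{P'}^G(\theta)$ except for the sections counted by $b$. The lemma and \eqref{eq:sumH} now bound the integral of the absolute value by $q^{c-d(T)/2}$.

A Hitchin bundle counted by $\tilde N-N$ has a canonical reduction to some $P_1\ne G$. Every maximal $P\supset P_1$ violates $T$-semistability, so none of them is adapted to $\theta$. Lemma \ref{lem:generic} with $P'=P_2=G$ gives the same bound.

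Finally, Arthur's compactly supported functions $\Gamma_Q'(\cdot,T)$ \cite[\S2]{A81} and the Iwasawa decomposition give, as in \cite[\S6.2]{CL},
\begin{equation}\label{eq:descent}
J^{e,T}_{D,\oo}=J^{e,0}_{D,\oo}+\sum_{B\subset Q\subsetneq G}q^{\deg(D)\dim N_Q}\sum_{\oo'}\ \sum_{H\in\ago_Q,\ H_G=e}\Gamma'_Q(H,T)\,J^{H,0}_{D,\oo'}.
\end{equation}
Here $\oo'$ runs through the orbits of $M_Q$ which induce $\oo$, and the last integral is taken for $M_Q$. This comes from an identity of integrands. By induction on $\dim G$, absolute convergence for one $T$ therefore implies it for all $T$.

The function $H\mapsto J^{H,0}_{D,\oo'}$ is periodic under the cocharacters of the centre of $M_Q$. The function $\Gamma_Q'(\cdot,T)$ is a signed sum of translates of fixed rational cones by vectors linear in $T$. By the generating function argument of Lemma \ref{lem:count}, its sum over a coset of a lattice is a quasi-polynomial. \qed

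\section{The contribution of an orbit with connected centralizers}\label{sec:main}

\pg{Statement and proof.} We keep the notation of Sections \ref{sec:combi} to \ref{sec:asymp}.

\begin{theorem}\label{thm:main}
Suppose that $G_X$ is connected. The expressions under the limits in \eqref{eq:main} are holomorphic at $t=1$, and \eqref{eq:main} holds for all $D$, $e$ and $T$. In particular, $J^{e,T}_{D,\oo}$ depends on $(C,D)$ only through $q$, $Z_C$ and $\deg D$.
\end{theorem}

\begin{proof}
A Hitchin bundle of type $\oo$ is counted by $\tilde N^{e,T}_{D,\oo}$ exactly when $Y(\ec,\theta)$ is $(e,T)$-admissible. By \eqref{eq:Phi},
$$[-\deg(D)\eta]\,\zc_C=\Phi\cdot\sum_{k_1,\dots,k_r\ge0}\Big[\sum_ik_im\,\underline{\omega_i}\Big].$$
By Proposition \ref{prop:crepant}, we have $\Lambda\cap\cc=\Lambda_0\oplus\bigoplus_i\NN m\omega_i$. Proposition \ref{prop:mass} therefore gives
$$\tilde N^{e,T}_{D,\oo}=\mathsf V\sum_{Y\in\yc}\Phi(Y)\,n(Y,T).$$
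The rearrangement is justified by \eqref{eq:decay} and the polynomial growth of $n$.

Replacing $n$ by $\tilde n$ affects only the terms with $\|Y\|\ge\eps d(T)$. By \eqref{eq:decay}, the change tends to $0$ as $T\to\infty$. The new sum is a quasi-polynomial in $T$. By Theorem \ref{thm:approx}, its difference with the quasi-polynomial $J^{e,T}_{D,\oo}$ tends to $0$. Hence, for all $T$,
$$J^{e,T}_{D,\oo}=\frac{\mathsf V}{|W|}\sum_w\sum_Y\Phi(Y)\,n_w(Y,T;1).$$
After multiplication by a fixed denominator, $\sum_Y\Phi(Y)n_w(Y,T;t)$ converges uniformly near $t=1$, again by \eqref{eq:decay}. Its terms are holomorphic, so by Cauchy's formula the series itself converges uniformly near $t=1$. Its sum is the expression under the limit in \eqref{eq:main}.
\end{proof}

\section{Evaluation of the Euler products}\label{sec:explicit}

\pg{First examples.}\label{S:first} We use two standard descriptions of $dx$ on $\oo(K)\cap\ggo(\oc)$. Both hold up to a constant and after averaging over $G(\oc)$. The first is the product of the orbital measure of $\oo_L$ and the Haar measure of $\ngo_P(\oc)$. The second, due to Rao \cite{Ra}, uses the Dynkin grading: it is the measure on $\ggo_{\ge2}(\oc)$ with density $|\det(\ad x:\ggo_{-1}\to\ggo_1)|^{1/2}$.

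Let $G$ have connected centre and let $\oo$ be regular. Then $L=T_0$, the group $W$ is the Weyl group, and the $f_i$ are the coordinates on the simple root spaces. The $\omega_i$ are fundamental coweights, $\Lambda=X_*(T_0)$, and we may take
$$\zc_C=\prod_iZ_C(q^{-1}[\underline{\omega_i}]),\qquad\eta=\sum_i\underline{\omega_i}.$$

Let $G=GL(n)$ and let $\oo$ have $d$ Jordan blocks of equal size. The $f_i$ are determinants of independent $d\times d$ blocks. With the function $Z^d_{C,D}(x)=x^{-d\deg D}\prod_{k=1}^dZ_C(q^{-k}x)$ of \cite{CL}, we get
$$\Phi=\zeta(2)\cdots\zeta(d)\prod_i(1-[\underline{\omega_i}])\,Z^d_{C,D}([\underline{\omega_i}]).$$
So \eqref{eq:main} evaluates the integrals of \cite{CL} in every degree.

Let $G$ be semisimple and let $\oo$ be rigid with $\dim\ggo_2=1$ and $\pi=1$. Let $d_i$ be the degrees of $R$. Rao's density is $|x|^{\dim\ggo_1/2}$, so
$$J_{D,\oo}=\mathsf V\,\zeta(1+\tfrac12\dim\ggo_1)\prod_i\zeta(d_i).$$
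The orbits of $G_2$ with connected centralizers are the regular orbit and the rigid orbits $0$, $A_1$, $\tilde A_1$ \cite{CM}. The last three contribute, respectively,
$$q^{14(g_C-1)}\zeta(2)\zeta(6),\qquad q^{3\deg D+8(g_C-1)}\zeta(2)\zeta(3),\qquad q^{4\deg D+6(g_C-1)}\zeta(2)^2.$$

\pg{Symplectic and odd orthogonal groups.}\label{S:classical} We use the rules for centralizers and induction in \cite[Chapters 6 and 7]{CM}. For $Sp(2n)$, the centralizer is connected exactly when all Jordan blocks have odd size. For $SO(2n+1)$, it is connected exactly when all blocks of odd size have the same size.

Remove pairs of equal columns from the Young diagram as long as possible. Let $d_1,\dots,d_s$ be the lengths removed, one for each pair. There remains the rigid partition
$$(1^{2a})\ \text{ for }Sp(2n),\qquad(2^{2a},1^b)\text{ with $b$ odd}\ \text{ for }SO(2n+1).$$
Call $k\ge1$ \emph{allowed} if $k$ is even and $k\le2a$, or, in the orthogonal case, if $k\in2a+b+2\NN$. The $d_i$ are allowed.

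We have $L=\prod GL(d_i)\times G(V_0)$, where $V_0$ carries the rigid orbit, and $S=1$. The group $W$ consists of the signed permutations preserving the $d_i$. The group $\pi$ has order $2$ in the orthogonal case with $b\ge3$, and is trivial otherwise. It injects into $\pi_1(G)$, because $SO(b)$ acts through an odd number of copies of its standard representation. So $m=1$ and $\Lambda=\ago_L=\ZZ^s$.

A subgroup $P\in\pc(L)$ amounts to an ordering of the $d_i$ and decompositions
$$V_i=U_i\oplus V_{i-1}\oplus U_i'\qquad(1\le i\le s),$$
with $U_i$, $U_i'$ isotropic, dual and of dimension $d_i$. It stabilizes $U_s\subset U_s\oplus U_{s-1}\subset\cdots$. Write $t^H=\prod_it_i^{\bg\det U_i,H\bd}$. Changing $P$ permutes the pairs $(d_i,t_i)$ and inverts some of the $t_i$. Let $\lambda^i$ be the partition induced on $V_i$. It is obtained by adding $2$ to the first $d_i$ parts of $\lambda^{i-1}$. Put $\ell_k(\lambda)=\lambda_1+\dots+\lambda_k$.

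Let $y$ be an indeterminate. For a sequence $u=(u_1,u_2,\dots)$ with almost all terms equal to $1$, put $u_{[k,l]}=u_k\cdots u_l$, an empty product being $1$, and
\begin{align*}
\ee_d(u)&=\sum_{k=1}^d\Big(y^{d-k+1}u_{[k,d]}+\sum_{l>d}y^{l-k+1}u_{[k,l-1]}(u_l-1)\Big),\\
\pp(u)&=\sum_{1\le k\le l}y^{2(l-k)+1}u_{[k,l-1]}(u_l-1).
\end{align*}
Let $u^i$ be the sequence with $u^i_k=\prod_{j>i,\ d_j=k}t_j$, and put $u=u^0$. In the symplectic case put
$$A_0=\ee_{2a}(u)+\pp(u_2,u_4,\dots,u_{2a-2},0,1,1,\dots).$$
In the orthogonal case put
\begin{align*}
A_0={}&\ee_{2a}(u)+\pp(u_2,\dots,u_{2a-2},\ y^bu_{2a}u_{2a+b},\ u_{2a+b+2},u_{2a+b+4},\dots)\\
&+\ee_b(u_{2a+1},u_{2a+2},\dots)-(y+y^3+\dots+y^b).
\end{align*}
If $a=0$, the argument of $\pp$ is $(u_{b+2},u_{b+4},\dots)$. Finally, define integers $n_{j,\beta}$ by
$$A_P=A_0+\sum_{i=1}^s\ee_{d_i}(u^i)=\sum_{j,\beta}n_{j,\beta}\,y^jt^\beta.$$

\begin{theorem}\label{thm:classical}
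For $P\in\pc(L)$ we have
$$\Phi_P(t)=|\pi|\ \prod_{i=1}^s\Big(t_i^{-\deg(D)(d_i+\ell_{d_i}(\lambda^{i-1}))/2}\,(1-u^{i-1}_{d_i})\Big)\ \prod_{j,\beta}Z_C(q^{-j}t^\beta)^{n_{j,\beta}}.$$
For $Q\supset P$, the function $\Phi_Q$ is the restriction of $\Phi_P$ to $\hat Z_{M_Q}$.
\end{theorem}

The proof occupies the next three paragraphs. We work over $K=\Fq((\varpi))$, with variables in $(0,1]$. Write $\EE$ for an expectation and
$$\Exp\Big(\sum n_{j,\beta}y^jt^\beta\Big)=\prod(1-q^{-j}t^\beta)^{-n_{j,\beta}}.$$
Unless a density is specified, a random matrix is Haar distributed over $\oc$.

\pg{Two matrix integrals.} For a matrix $M$ with $d$ rows, let $\delta_k(M)$ be the least valuation of the minors of size $\min(k,d)$ in its first $k$ columns. The first formula below is a form of the Gindikin--Karpelevich formula. The second is essentially due to Hironaka and Sato \cite{HS}.

\begin{lemma}\label{lem:matrix}
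Let $M$ be random, with $d$ rows and sufficiently many columns. Let $B$ be a large random alternating matrix, with leading Pfaffians $\Pf_{2j}$. Then
$$\EE\prod_ku_k^{\delta_k(M)}=\Exp\big(\ee_d(u)-\ee_d(1)\big),\qquad\EE\prod_ju_j^{\ord\Pf_{2j}(B)}=\Exp\pp(u).$$
\end{lemma}

\begin{proof}
Let $E_l$ be the first expectation for $l\ge d$ columns. We may write $M=M'M''$, where $M'':\oc^l\to\oc^d$ is a uniform surjection and $M'$ is an independent square matrix with density proportional to $|\det|^{l-d}$. By Gram--Schmidt reduction,
$$\delta_k(M)=\delta_k(M'')+\gamma_1+\dots+\gamma_{\min(k,d)},$$
where the $\gamma_k$ are geometric with ratio $q^{k-l-1}$, and are independent of each other and of $M''$. Since $\delta_l(M'')=0$, the product $E_l\prod_{k\le d}(1-q^{k-l-1}u_{[k,l]})$ does not involve $u_l$. It is constant if $l=d$. If $l>d$, setting $u_l=1$ expresses it through $E_{l-1}$. The first formula follows.

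Regard the first row of $B$, without its first entry, as a linear form $\rho$. Up to a unit, $\Pf_{2j}(B)$ is $\varpi^{\delta_{2j-1}(\rho)}$ times the Pfaffian of the remaining matrix on $\ker\rho\cap\oc^{2j-1}$. These kernels form a flag of ranks $2j-2$. So the second expectation is $\EE\prod_ju_j^{\delta_{2j-1}(\rho)}$ times the same expectation for $(u_2,u_3,\dots)$. We conclude by the first formula with $d=1$.
\end{proof}

\pg{A recursion for resolvents.} Let $(\ ,\ )$ be the form on $V$, and let $X$ be an integral nilpotent element of type $\lambda$. Take a random map $\psi:\oc^N\to V(\oc)$, with $N$ large. Take an independent random form $B$ on $\oc^N$, whose symmetry is opposite to that of $V$. With an indeterminate $x$, consider the form
$$\mathcal A=B+\big((x-X)^{-1}\psi\,\cdot\,,\psi\,\cdot\,\big).$$
Its minors of size $k$ have poles of order at most $\ell_k(\lambda)$ at $x=0$. Let $\alpha_k$ be the coefficient of $x^{-\ell_k(\lambda)}$ in the leading one. For a sequence $u$ with $u_k=1$ unless $k$ is allowed, put
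$$\Xi(X;u)=\EE\prod_ku_k^{\ord(\alpha_k)/2}.$$

Let $V'=U\oplus V\oplus U'$, where $d=\dim U$ is allowed. Let $X'$ be the sum of $X$ and a random element of the nilradical of the stabilizer of $U$. That element is given by maps $\phi:U'\to V$ and $\beta:U'\to U$. Let $f(X')$ be the coefficient of $x^{-\ell_d(\lambda)}$ in the determinant of the following form on $U'$:
$$-(\beta\,\cdot\,,\cdot)+((x-X)^{-1}\phi\,\cdot\,,\phi\,\cdot).$$

\begin{lemma}\label{lem:step}
The function $f$ is semi-invariant under the stabilizer of $U$, with character $(\det U)^2$. If $u'$ is obtained from $u$ by multiplying $u_d$ by $t$, then
$$\EE\big(t^{\ord f(X')/2}\,\Xi(X';u)\big)=\Exp\big(\ee_d(u)-\ee_d(1)\big)\,\Xi(X;u').$$
\end{lemma}

\begin{proof}
Let $\psi'=(\psi_U,\psi_V,M)$ and $B'$ be the random data for $X'$, and let $\mathcal A'$ be the resulting form. On $U'\oplus K^N$ define $\psi(c,h)=\phi c+\psi_Vh$ and
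$$B\big((c_1,h_1),(c_2,h_2)\big)=-(\beta c_1,c_2)-(\psi_Uh_1,c_2)+(c_1,\psi_Uh_2)+B'(h_1,h_2).$$
These are random data for $X$, independent of $M$. Let $\mathcal A$ be their form. Inverting the block triangular matrix $x-X'$ gives
\begin{equation}\label{eq:resolvent}
\mathcal A'(h_1,h_2)=\mathcal A\big(\gamma(x)h_1,\gamma(-x)h_2\big),\qquad\gamma(x)h=(x^{-1}Mh,h).
\end{equation}

The exterior product of the first $k$ columns of $\gamma(x)$ is $x^{-\min(k,d)}(\xi_k+O(x))$. The vector $\xi_k$ is decomposable, of valuation $\delta_k(M)$. It corresponds to the subspace $M(K^k)\subset U'$ if $k\le d$, and to $U'\oplus(\ker M\cap K^k)$ if $k\ge d$. These subspaces form a flag whose $d$-th term is $U'$.

The law of $\mathcal A$ is invariant under integral changes of basis. So, given $M$, we may take this flag to be the standard one. We have $\ell_k(\lambda')=\ell_k(\lambda)+2\min(k,d)$. Therefore \eqref{eq:resolvent} yields
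$$\ord\alpha_k'=2\delta_k(M)+\ord\alpha_k,\qquad\ord f(X')=\ord\alpha_d.$$
Lemma \ref{lem:matrix} gives the formula.

For $N=d$, $M=1$ and $B'=0$, the same computation gives $\alpha'_d=\pm f(X')$, whatever $\psi_U$ and $\psi_V$ may be. Hence $f$ is invariant under the unipotent radical. Its behaviour under the Levi factor is clear.
\end{proof}

\pg{Proof of Theorem \ref{thm:classical}.} We first show that, for the rigid orbit on $V_0$,
\begin{equation}\label{eq:rigid}
\int\Xi(X_0;u)\,dX_0=\Exp A_0,
\end{equation}
where the integral is over the integral points.

In the symplectic case $X_0=0$, and the total measure is $\Exp(y^2+y^4+\dots+y^{2a})$. Only the first $2a$ columns of $\psi$ matter, and $\alpha_{2j}$ is the square of the leading Pfaffian of $(\psi\,\cdot,\psi\,\cdot)$. Write $\psi=k\psi_1$, with $k$ uniform in $GL(2a,\oc)$ and $\psi_1$ triangular and independent of $k$. Then $\ord(\alpha_{2j})/2=\delta_{2j}(\psi)+\ord\Pf_{2j}(k\,\cdot,k\,\cdot)$. The form $(k\,\cdot,k\,\cdot)$ is a random alternating form conditioned to be unimodular. This condition has probability $\Exp(-y-y^3-\dots-y^{2a-1})$, and it is imposed by putting the $a$-th variable equal to $0$ in $\pp$. Lemma \ref{lem:matrix} gives \eqref{eq:rigid}.

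In the orthogonal case write $V_0=U\oplus V\oplus U'$, with $\dim U=2a$ and $\dim V=b$. By Rao's formula, $X_0$ has the shape considered in Lemma \ref{lem:step}, with $X=0$ and $\phi=0$. With our normalization, the density of $\beta$ is
$$\Exp\big(\ee_{2a}(1)+y^2+y^4+\dots+y^{b-1}\big)\,|\Pf\beta|^b.$$
Identity \eqref{eq:resolvent} holds with $\mathcal A=B+x^{-1}(\psi_V\,\cdot,\psi_V\,\cdot)$. The flag in that proof can be made standard by $GL(U')(\oc)\times GL(N,\oc)$, which preserves the measure. For even $k\le2a$, the term of order $x^{-2}$ in $\mathcal A'$ gives
$$\ord(\alpha'_k)/2=\delta_k(M)+\ord\Pf_k(B).$$
For $k=2a+b+2j$, the coefficient of $x^{-b}$ in the leading minor of $\mathcal A$ gives
$$\ord(\alpha'_k)/2=\delta_k(M)+\delta_{b+2j}(\psi_V)+\ord\Pf\big(B\,|\,U'(\oc)\oplus(\ker\psi_V\cap\oc^{b+2j})\big).$$
The last lattices form a flag of ranks $2a+2j$, which starts at $U'(\oc)$ and is independent of $B$. Now apply Lemma \ref{lem:matrix} to $M$, $\psi_V$ and $B$. The density $|\Pf\beta|^b$ multiplies the $a$-th variable of $\pp$ by $y^b$. This proves \eqref{eq:rigid}.

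Let $f_i$ now denote the semi-invariant of Lemma \ref{lem:step} for the step $V_{i-1}\subset V_i$. The computations above show that it is non-zero. Hence $\bg\det U_i,Y_P\bd=\ord(f_i)/2$. It is homogeneous of degree $d_i+\ell_{d_i}(\lambda^{i-1})$, which gives $\eta_P$.

Given $X_L\in\oo_L(\oc)$, a random point of $X_L+\ngo_P(\oc)$ lies in $\oo(\oc)$ with probability $|L_{X_L}(\Fq)|/|G_X(\Fq)|$. So the constant in the first description of $dx$ in \S\ref{S:first} is, relative to $dX_0$,
$$\prod_iq^{d_i^2}/|GL(d_i,\Fq)|=\Exp\Big(\sum_i\ee_{d_i}(1)\Big).$$
Apply Lemma \ref{lem:step} for $i=s,\dots,1$, and then \eqref{eq:rigid}. We obtain
$$\int_{\oo(K)\cap\ggo(\oc)}t^{Y_P(x)}\,dx=\Exp A_P.$$
The product over the places of $C$ replaces each factor $(1-q^{-j}t^\beta)^{-1}$ by $Z_C(q^{-j}t^\beta)$. All characters $\kappa$ give the same product, since $m=1$. The edges of the chamber of $W$ containing $a_P^+$ give the monomials $u_{d_i}^{i-1}$. The theorem now follows from \eqref{eq:Phi}. \qed

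\section{Orbits with disconnected centralizers}\label{sec:disc}

\pg{Statement.} In this section $C$ is an elliptic curve, $D=0$ and $e=0$. We write $J^T(C)$ and $N^T(C)$ for the quantities of \S\ref{S:kernel}.

\begin{theorem}\label{thm:converse}
Suppose that $G_X$ is disconnected. For every $p>p_0$ there are a parameter $T$, a power $q$ of $p$, and isogenous elliptic curves $C$, $C'$ over $\Fq$ such that $J^T(C)\ne J^T(C')$.
\end{theorem}

Isogenous curves have the same zeta function, so this completes the proof of Theorem \ref{thm:A}. By Theorem \ref{thm:approx} we may fix a dominant $T$ such that $|J^T(C)-N^T(C)|\le q^{-1}$ for all $q$ and $C$.

\pg{Irreducible components.} The number $N^T(C)$ is the mass of the $\Fq$-points of a stack $\mathcal M_C$. Since $T$-semistable bundles of fixed degree form a bounded open family, these stacks are the fibres of a stack of finite type, with affine stabilizers, over the space of smooth Weierstrass equations.

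\begin{lemma}\label{lem:comp}
The stack $\mathcal M_C$ has dimension at most $0$. Let $l$ be a prime dividing $|\pi_0(G_X)|$. If Frobenius does not act on $C[l]$ as a scalar, then it moves some $0$-dimensional geometric component of $\mathcal M_C$.
\end{lemma}

\begin{proof}
The dimension bound is the usual one for the global nilpotent cone \cite{Gi}; here is a direct proof. Let $P_X$ be the Jacobson--Morozov parabolic subgroup. A geometric point of $\mathcal M_C$ lifts uniquely to a $P_X$-bundle with a section $\theta$ of $\ggo_{\ge2,\ec}$ lying generically in the open orbit. Deformations of such pairs are governed by the complex $\pgo_{X,\ec}\to\ggo_{\ge2,\ec}$. Its cokernel is torsion, so they form a smooth stack of dimension
$$\chi(\ggo_{\ge2,\ec})-\chi(\pgo_{X,\ec})=-\deg\ggo_{1,\ec}.$$
The bundles $\ggo_{-1,\ec}$ and $\ggo_{1,\ec}$ are dual, and $\ad\theta$ embeds the first in the second. So this dimension is at most $0$.

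The locus where $\theta$ lies in $\oo$ at every point is open both in $\mathcal M_C$ and in the stack of $G_X$-bundles. The latter is smooth of dimension $0$, since $G_X$ is unimodular. Each connected component of this locus is thus dense in a $0$-dimensional component of $\mathcal M_C$. Along it, the associated $\pi_0(G_X)$-torsor is constant, and so is the kernel of its monodromy.

Choose $\gamma\in G_X(\overline{\mathbb F}_p)$ of $l$-power order, whose image in $\pi_0(G_X)$ has order $l$. Any surjection $T_lC\to\bg\gamma\bd$ from the Tate module defines a $G_X$-bundle. Since $\gamma$ lies in a maximal torus of $G$, the associated $G$-bundle is semistable of degree $0$. We get a component of $\mathcal M_C$ whose monodromy kernel corresponds to any prescribed line of $C[l]$. A non-scalar Frobenius moves some line, and hence the corresponding component.
\end{proof}

\pg{Proof of Theorem \ref{thm:converse}.} Stratify the family of stacks by quotients of schemes by general linear groups, and apply the Lang--Weil estimates. We obtain, uniformly in $C$ and $q$,
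\begin{equation}\label{eq:LW}
J^T(C)=n(C)+O(q^{-1/2}),
\end{equation}
where $n(C)$ is the number of $0$-dimensional geometric components of $\mathcal M_C$ fixed by Frobenius. The total number of such components is a constructible function of $j(C)$. It has a constant value $n$ outside a finite set $\Sigma\subset\overline{\mathbb F}_p$.

Take an ordinary curve $C$ with $j(C)\notin\Sigma$, a prime $l$ as in Lemma \ref{lem:comp}, and a large integer $k$. Enlarge $\Fq$ so that $C[l^k]$ and all the components are rational. Then $n(C)=n$.

The Frobenius endomorphism $\varphi$ is not a scalar on $T_lC\otimes\QQ_l$. So this space contains a lattice which is free of rank one over $\ZZ_l[\varphi]$. That lattice is the Tate module of a curve $C'$ which is $\Fq$-isogenous to $C$; it lies on the floor of the isogeny volcano \cite{Ko}. Frobenius is not a scalar on $C'[l]$, since it has a cyclic vector there.

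Moreover $\mathrm{End}(C')\otimes\ZZ_l=\ZZ_l[\varphi]$, and $\varphi-1$ is divisible by $l^k$ in $\mathrm{End}(C)$. So $l^k$ divides the conductor of $\mathrm{End}(C')$. All endomorphisms of an ordinary curve are rational. For $k$ large it follows that $j(C')\notin\Sigma$. Lemma \ref{lem:comp} then gives $n(C')\le n-1$. Since $q$ may be taken arbitrarily large, \eqref{eq:LW} gives $J^T(C')<J^T(C)$. \qed

\begin{corollary}\label{cor:zero}
Suppose that $G_X$ is disconnected, and that every orbit of a proper Levi subgroup which induces $\oo$ has connected centralizers. Then Theorem \ref{thm:converse} holds with $T=0$. This applies to the subregular orbits of $SO(5)$ and $G_2$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the terms with $Q\ne G$ in \eqref{eq:descent} are the same for $C$ and $C'$. In the two examples, $\oo$ is properly induced only from zero orbits.
\end{proof}

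\end{document}
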